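\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gar}{G{\aa}rding}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\pol}{\Pi^{\uparrow}}

\begin{document}

\title[The structure theorem for G{\aa}rding polynomials]
{A short proof of the structure theorem for G{\aa}rding polynomials}
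\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Ma proved that \gar{} polynomials can be described in three
equivalent ways: as positive affine pullbacks of multi-affine polynomials,
through their polarizations, and by a recursive condition on their
derivatives. We give a short proof of this theorem that uses only calculus and
connectedness.

A monotone form of l'H\^opital's rule yields the Rayleigh and Newton
inequalities directly from the recursive condition. These inequalities show
that the condition survives nonnegative directional derivatives and Laguerre's
polar derivative. The first operation accounts for pullbacks, and the second
for polarization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we give a short and self-contained proof of the structure
theorem of Fang and Ma \cite{FM} for \emph{\gar{} polynomials}.

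A hyperbolic polynomial in the sense of \gar{} \cite{Gar} comes with a
distinguished cone, which grows when the polynomial is differentiated in a
direction of the cone. Real stable polynomials have similar regions, and the
Grace--Walsh--Szeg\H{o} theorem shows that they remain stable after
polarization; see \cite{BB}. Fang and Ma dropped the condition on complex
zeros and kept only the geometry of the real region. In one variable, their
class reduces to the right-Noetherian polynomials of Lin \cite{Lin}. It has
been applied to matroids \cite{FM} and to fully nonlinear elliptic equations
\cite{CGW,FMW}.

We recall the definitions. Vectors are ordered coordinatewise. A nonempty set
$R\subset\R^n$ passes the \emph{positive ray test} (PRT) if $\p\in R$ and
$\q\ge\p$ imply $\q\in R$. For a nonzero real polynomial $f$, at most one
connected component of $\{f>0\}$ passes PRT. This is the \emph{\gar{}
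component} $\Cc_f$. We put $\Cc_f=\emptyset$ if there is no such component,
and $\Cc_0=\R^n$. A \emph{multi-affine \gar{} polynomial} is a polynomial $g$
of degree at most one in each variable with $\Cc_g\ne\emptyset$.

An affine map $\mu(\x)=A\x+\vb$ from $\R^n$ to $\R^m$ is \emph{strictly
positive} if $A$ has nonnegative entries and no zero row. A multi-index
$\kappa\in\Z_{\ge0}^n$ is \emph{admissible} for $f$ if
$\deg_{x_i}f\le\kappa_i$ for all $i$. The \emph{polarization} $\pol_\kappa f$
is then obtained by making the replacements
\[
x_i^k\longmapsto\sigma_k(x_{i1},\dots,x_{i\kappa_i})\Big/\binom{\kappa_i}{k}
\]
in each monomial of $f$, where $\sigma_k$ is the $k$-th elementary symmetric
polynomial.

\medskip
\noindent\textbf{Main result.}
We prove the following theorem, which is \cite[Theorem~1.1]{FM}.

\begin{thm}[Fang--Ma]\label{thm:main}
Let $f\in\R[x_1,\dots,x_n]$ be nonzero. The following are equivalent:
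\begin{enumerate}
\item $f$ is \gar{}, that is, $f=g\circ\mu$ for a multi-affine \gar{}
polynomial $g$ and a strictly positive affine map $\mu$;
\item $\pol_\kappa f$ is a multi-affine \gar{} polynomial for every
admissible $\kappa$;
\item whenever $\partial^\alpha f\not\equiv0$, we have
$\emptyset\ne\Cc_{\partial^\alpha f}\subset\Cc_{\partial_j\partial^\alpha f}$
for all $j$.
\end{enumerate}
\end{thm}

\medskip
\noindent\textbf{Earlier work.}
The original proof occupies Sections~5--9 of \cite{FM}. To get from (1) to
(3), it develops two binary relations and a linear preserver theorem, and
applies the latter to a symmetrization operator with real stable symbol. To
get from (3) to (2), it solves a nonconvex extremal problem on the boundary of
a \gar{} component under a nondegeneracy hypothesis. That hypothesis is then
removed by a perturbation based on Farkas' lemma and a closedness theorem.

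We know of no other proof. The papers \cite{CGW,FM2,FMW} take the theory of
\cite{FM} as input. In particular, \cite[Section~8]{FM2} polarizes in stages
in order to treat convex components, but quotes the \gar{} property of each
stage from \cite{FM}. Lin \cite{Lin} had earlier treated univariate $f$ with
$\kappa=\deg f$.

\medskip
\noindent\textbf{Methods and techniques.}
We work throughout with condition (3), and we use none of the tools just
listed. The key step is to prove the Rayleigh and Newton inequalities
\[
f\,\partial_i\partial_jf\le\partial_if\,\partial_jf,
\qquad
d\,f\,\partial_i^2f\le(d-1)(\partial_if)^2
\quad(\deg_{x_i}f\le d)
\]
on all of $\Cc_{\partial_if}$. Each inequality for $f$ follows from the same
inequality for $\partial_if$ by a comparison along one line. Together they say
exactly that the polar derivative $f+\frac{y-x_i}{d}\,\partial_if$, divided by
$\partial_if$, is nondecreasing. This gives (3)$\Rightarrow$(2). The first
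inequality also shows that
$(\partial_if+\partial_jf)/\partial_i\partial_jf$ is a sum of two
nondecreasing functions, and this observation leads to (1)$\Rightarrow$(3).

Several ingredients have earlier sources. Lemma~\ref{lem:affine} is
\cite[Lemmas~5.1 and~5.2]{FM}, with essentially the same argument. The use of
monotone quotients and of their sums comes from the multi-affine theory of
proper position in \cite[Theorems~6.14 and~6.15]{FM}. For polynomials with
nonnegative coefficients, the two inequalities on the nonnegative orthant are
deduced \emph{from} the polarization theorem in \cite[Section~2]{FM2}; we
reverse that order. In one variable, the second inequality goes back to Lin's
study of $ff''/(f')^2$ in \cite{Lin}. Lemma~\ref{lem:hopital} is a known form
of l'H\^opital's rule for monotonicity \cite{Pin}. Iterating polar derivatives
is the classical route from Laguerre's theorem to Grace's theorem \cite{Mar}.
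Every statement that we need is proved below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:regions} introduces the class defined by condition (3) and
gives two ways of recognizing its members. Section~\ref{sec:ineq} proves the
inequalities. Section~\ref{sec:closure} derives the closure properties and
Theorem~\ref{thm:main}.

\section{Positivity regions and the recursive class}\label{sec:regions}

In this section, we collect elementary facts about \gar{} components and
prove two sufficient conditions for (3).

Subscripts denote derivatives: $f_j=\partial_jf$,
$f_\va=\partial_\va f=\sum_ja_jf_j$, $f_{\va j}=\partial_jf_\va$, and so on.
We write $\e_j$ for the coordinate vectors and $\one=(1,\dots,1)$. A
polynomial is \emph{zero or positive} on a set if it is the zero polynomial or
is positive at every point of the set. This property is preserved under sums.
All inductions on the degree start from the zero polynomial, where there is
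nothing to prove.

\subsection{\gar{} components}

By taking the coordinatewise maximum of two points, we see that any two sets
passing PRT meet, and that each such set is connected. This gives the
uniqueness of $\Cc_f$. If $R$ is open and passes PRT, then $\p+t\one\in R$ for
all $\p\in\overline R$ and $t>0$. Moreover, a function with nonnegative
partial derivatives on $R$ is nondecreasing on $R$.

\begin{lem}\label{lem:component}
Let $f$ be a nonzero polynomial.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $\Cc_f\ne\emptyset$. Then $\Cc_f$ is open and $f=0$ on
$\partial\Cc_f$. A connected subset of $\{f>0\}$ that meets $\Cc_f$ lies in
$\Cc_f$. In particular, so does every subset of $\{f>0\}$ that passes PRT.
\item If $U$ is open and passes PRT, $f>0$ on $U$, and $f\le0$ on
$\partial U$, then $\Cc_f=U$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of the open set $\{f>0\}$ are its maximal connected subsets.
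They are also its nonempty connected subsets that are open and relatively
closed. Both claims follow.
\end{proof}

\begin{defn}[Recursive class]
Let $\Gc$ consist of the zero polynomial and all nonzero polynomials, in any
number of variables, that satisfy condition (3) of Theorem~\ref{thm:main}.
\end{defn}

By Lemma~\ref{lem:component}(a), the definition can be restated as follows.
\begin{enumerate}[label=\textup{(R)}]
\item A nonzero $f$ lies in $\Gc$ if and only if $\Cc_f\ne\emptyset$ and each
$f_j$ lies in $\Gc$ and is zero or positive on $\Cc_f$.
\end{enumerate}
Hence every $f\in\Gc$ is nondecreasing on $\Cc_f$, and
\begin{equation}\label{eq:sign}
f_\va\text{ is zero or positive on }\Cc_f\text{ for every }\va\ge0.
\end{equation}
Adjoining a variable that does not occur replaces each component $\Cc$ by
$\Cc\times\R$, so it does not affect membership in $\Gc$.

\subsection{Multi-affine polynomials}

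\begin{lem}\label{lem:affine}
Every multi-affine \gar{} polynomial $g$ lies in $\Gc$.
\end{lem}

\begin{proof}
We use induction on the degree. Fix $j$ with $g_j\not\equiv0$. Since
$g(\p+t\e_j)=g(\p)+tg_j(\p)$, PRT forces $g_j\ge0$ on $\Cc_g$. If $g_j$
vanished at a point of $\Cc_g$, then, being nonnegative and affine in each
variable, it would vanish on a box around that point, and hence identically.
So $g_j>0$ on $\Cc_g$.

The set $U=\Cc_g+\R\e_j$ is open and passes PRT, and $g_j>0$ on $U$ because
$g_j$ does not involve $x_j$. If $\p\in U$ and $g(\p)>0$, then the ray
$\p+\R_{\ge0}\e_j$ lies in $\{g>0\}$ and meets $\Cc_g$. Thus
$U\cap\{g>0\}\subset\Cc_g$.

Suppose that $g_j(\p)>0$ for some $\p\in\partial U$. Moving $\p$ in the
direction $\e_j$, which preserves $\partial U$, we may assume $g(\p)>0$. Then
$\p$ is a limit of points of $U\cap\{g>0\}\subset\Cc_g$. As $g=0$ on
$\partial\Cc_g$, we get $\p\in\Cc_g\subset U$, a contradiction. By
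Lemma~\ref{lem:component}(b), $\Cc_{g_j}=U$. So $g_j\in\Gc$ by induction, and
(R) applies.
\end{proof}

\subsection{A quotient criterion}

\begin{lem}\label{lem:quotient}
Let $g\in\Gc$ be nonzero. Let $h$ be a polynomial that is positive somewhere
in $\Cc_g$ and whose first partial derivatives lie in $\Gc$. Suppose that, for
every $j$,
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item $gh_j-hg_j\ge0$ on $\Cc_g$;
\item if $g_j\equiv0$, then $h_j$ is zero or positive on $\Cc_g$.
\end{enumerate}
Then $h\in\Gc$.
\end{lem}

\begin{proof}
By (Q1), $h/g$ is nondecreasing on $\Cc_g$, so the open set
$U=\Cc_g\cap\{h>0\}$ passes PRT. If $h(\p)>0$ for some $\p\in\partial U$, then
$\p\in\partial\Cc_g$, and $(h/g)(\p+t\one)\to+\infty$ as $t\downarrow0$. This
contradicts monotonicity. Hence $\Cc_h=U$ by Lemma~\ref{lem:component}(b).

If $g_j\not\equiv0$, then $h_j\ge hg_j/g>0$ on $U$. If $g_j\equiv0$, then
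$h_j$ is zero or positive on $U$ by (Q2). Now (R) applies.
\end{proof}

\section{Rayleigh and Newton inequalities}\label{sec:ineq}

In this section, we prove the two inequalities by restricting to lines. We
need them in the following directions.

\begin{defn}[Regular directions]
A vector $\va\ge0$ is \emph{regular} if $f_\va\in\Gc$ for every $f\in\Gc$ in
$n$ variables.
\end{defn}

By (R), nonnegative multiples of coordinate vectors are regular.
Proposition~\ref{prop:directional} will show that every $\va\ge0$ is regular.

\subsection{Restriction to lines}

\begin{lem}\label{lem:line}
Let $f\in\Gc$, and let $\va$ be regular with $f_\va\not\equiv0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Cc_f\subset\Cc_{f_\va}$.
\item For each $\p\in\Cc_{f_\va}$, there is $r\in\R$ such that
$\p+t\va\in\Cc_f$ if and only if $t>r$.
\item If $\vb\ge0$ and $f_{\va\vb}\equiv0$, then $f_\vb$ is zero or positive
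on $\Cc_{f_\va}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:sign} and Lemma~\ref{lem:component}(a).

For (b), choose $\q\in\Cc_f$ with $\q\ge\p$, and let $S$ be the segment from
$\p$ to $\q$. Since $f_\va\in\Gc$ is nondecreasing on its component,
\[
f(\x+t\va)\ge\min_Sf+t\,f_\va(\p)\qquad(\x\in S,\ t\ge0).
\]
For large $t$, the segment $S+t\va$ therefore lies in $\{f>0\}$. It contains
$\q+t\va\in\Cc_f$, so $\p+t\va\in\Cc_f$. By PRT, the set of $t$ with
$\p+t\va\in\Cc_f$ is thus an open half-line $(r,\infty)$ or all of $\R$. In
the latter case, $f(\p+t\va)$ would be a positive and strictly increasing
polynomial on $\R$, which is impossible.

In (c), $f_\vb$ is constant on each line $\p+\R\va$. For
$\p\in\Cc_{f_\va}$ this line meets $\Cc_f$ by (b), and \eqref{eq:sign} applies
there.
\end{proof}

\begin{lem}\label{lem:hopital}
Let $I$ be an open interval containing $0$. Let $\phi,\psi$ be continuous on
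$\overline I$ and differentiable on $I$, with $\phi'>0$ and $\psi'/\phi'$
nonincreasing. If $\phi(r)=0\le\psi(r)$ for some $r\in\overline I$, then
$\phi(0)\psi'(0)\le\phi'(0)\psi(0)$.
\end{lem}

\begin{proof}
Put $c=\psi'(0)/\phi'(0)$ and $w=\psi-c\phi$. Then $w'\ge0$ to the left of $0$
and $w'\le0$ to the right. Hence $w(0)\ge w(r)\ge0$.
\end{proof}

\subsection{The inequalities}

\begin{thm}\label{thm:ineq}
Let $f\in\Gc$ and let $\va$ be regular. Then, for every $j$,
\begin{equation}\label{eq:rayleigh}
f\,f_{\va j}\le f_\va\,f_j\qquad\text{on }\Cc_{f_\va}.
\end{equation}
If $d\ge1$ is an integer with $\partial_\va^{\,d+1}f\equiv0$, then also
\begin{equation}\label{eq:newton}
d\,f\,f_{\va\va}\le(d-1)\,f_\va^2\qquad\text{on }\Cc_{f_\va}.
\end{equation}
\end{thm}

\begin{proof}
We use induction on $\deg f$. Put $g=f_\va\in\Gc$. If $g\equiv0$, all terms
vanish, so assume $g\not\equiv0$. The inequalities for $g$ hold on
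$\Cc_{g_\va}$, which contains $\Cc_g$ by Lemma~\ref{lem:line}(a) or by the
convention $\Cc_0=\R^n$.

Fix $\p\in\Cc_g$. We view all functions as functions of $t$ along the line
$\p+t\va$, and work on the open interval $I=\{t:\p+t\va\in\Cc_g\}$. Take
$\phi=f$, so that $\phi'=g>0$ on $I$, and let $r$ be given by
Lemma~\ref{lem:line}(b). Then $\p+r\va\in\partial\Cc_f$, so $\phi(r)=0$. Also
$(r,\infty)\subset I$, so $r\in\overline I$.

For \eqref{eq:rayleigh}, take $\psi=f_j$. Then $\psi(r)\ge0$, since $f_j\ge0$
on $\overline{\Cc_f}$. By \eqref{eq:rayleigh} for $g$,
\[
\Bigl(\frac{\psi'}{\phi'}\Bigr)'=\Bigl(\frac{g_j}{g}\Bigr)'
=\frac{g\,g_{\va j}-g_\va\,g_j}{g^2}\le0 .
\]
Lemma~\ref{lem:hopital} gives $fg_j\le gf_j$ at $\p$, which is
\eqref{eq:rayleigh}.

If $d=1$, both sides of \eqref{eq:newton} vanish. If $d\ge2$, take
$\psi=g^{d/(d-1)}$, which is continuous and nonnegative on $\overline I$. By
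\eqref{eq:newton} for $g$, with $d-1$ in place of $d$,
\[
\Bigl(\frac{\psi'}{\phi'}\Bigr)'
=\frac{d}{d-1}\Bigl(g^{\frac1{d-1}-1}g_\va\Bigr)'
=\frac{d}{d-1}\,g^{\frac1{d-1}-2}
\Bigl(g\,g_{\va\va}-\frac{d-2}{d-1}\,g_\va^2\Bigr)\le0 .
\]
Lemma~\ref{lem:hopital} gives
$\frac{d}{d-1}\,f\,g^{\frac1{d-1}}g_\va\le g^{2+\frac1{d-1}}$ at $\p$, which
is \eqref{eq:newton}.
\end{proof}

\section{Closure properties and the structure theorem}\label{sec:closure}

In this section, we combine Theorem~\ref{thm:ineq} with the quotient
criterion to show that $\Gc$ is closed under pullback and under polarization.

\subsection{Closure under strictly positive affine maps}

\begin{prop}\label{prop:directional}
Every vector $\va\ge0$ is regular.
\end{prop}

\begin{proof}
It suffices to show that the sum of two regular vectors $\va,\vb$ is regular.
Let $f\in\Gc$ and $h=f_\va+f_\vb$. We prove $h\in\Gc$ by induction on
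$\deg f$. We may assume that $f_\va$ and $f_\vb$ are both nonzero. By
induction, $h_j=\partial_{\va+\vb}(f_j)\in\Gc$ for every $j$. Put
$g=f_{\va\vb}\in\Gc$.

\emph{Case 1: $g\not\equiv0$.} Apply \eqref{eq:rayleigh} and
Lemma~\ref{lem:line}(c) to the polynomial $f_\va$ and the direction $\vb$.
They say that (Q1) and (Q2) hold with $f_\va$ in place of $h$. By symmetry,
they hold with $f_\vb$ in place of $h$. Both conditions are preserved under
sums, so they hold for $h$. Finally, $h>0$ on
$\Cc_f\subset\Cc_{f_\va}\subset\Cc_g$. By Lemma~\ref{lem:quotient},
$h\in\Gc$.

\emph{Case 2: $g\equiv0$.} By Lemma~\ref{lem:line}(c), $f_\vb>0$ on
$\Cc_{f_\va}$ and $f_\va>0$ on $\Cc_{f_\vb}$. By
Lemma~\ref{lem:component}(a), these two components are the same set $U$. Then
$h>0$ on $U$ and $h=0$ on $\partial U$, so $\Cc_h=U$. Each
$h_j=f_{\va j}+f_{\vb j}$ is zero or positive on $U$, and (R) applies.
\end{proof}

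\begin{cor}\label{cor:pullback}
If $g\in\Gc$ and $\mu(\x)=A\x+\vb$ is strictly positive, then
$g\circ\mu\in\Gc$.
\end{cor}

\begin{proof}
We use induction on $\deg g$. Let $g\not\equiv0$, $f=g\circ\mu$ and
$U=\mu^{-1}(\Cc_g)$. The open set $U$ contains $t\one$ for large $t$, because
all entries of $A\one$ are positive. It passes PRT, because $\mu$ preserves
the order. Since $\mu(\partial U)\subset\partial\Cc_g$,
Lemma~\ref{lem:component} gives $\Cc_f=U$.

We have $f_j=g_\va\circ\mu$ with $\va=A\e_j\ge0$. This lies in $\Gc$ by
Proposition~\ref{prop:directional} and induction, and it is zero or positive
on $U$ by \eqref{eq:sign}. Now (R) applies.
\end{proof}

\subsection{Closure under polar derivatives}

Let $d\ge1$ and $\deg_{x_1}f\le d$. The \emph{polar derivative} of $f$ in
$x_1$, with a new variable $y$, is
\[
P_df:=f+\frac{y-x_1}{d}\,f_1 .
\]

\begin{prop}\label{prop:polar}
If $f\in\Gc$, $d\ge1$ and $\deg_{x_1}f\le d$, then $P_df\in\Gc$.
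\end{prop}

\begin{proof}
We use induction on $\deg f$, for all $d$ at once. If $f_1\equiv0$, then
$P_df=f$. Otherwise, put $h=P_df$ and $g=f_1$. We regard $g$ as a polynomial
in $(\x,y)$, so that $\Cc_g=\Cc_{f_1}\times\R$. For $\x\in\Cc_{f_1}$ and large
$y$, we have $h>0$. Below, $j$ ranges over $2,\dots,n$. The first derivatives
of $h$ are
\[
h_y=\frac{g}{d},\qquad h_j=P_d(f_j),\qquad
h_1=\frac{d-1}{d}\,P_{d-1}(f_1),
\]
where $h_1=0$ if $d=1$. All of them lie in $\Gc$ by induction.

On $\Cc_g$, Theorem~\ref{thm:ineq} with $\va=\e_1$ gives
\[
gh_j-hg_j=f_1f_j-ff_{1j}\ge0,\qquad
gh_1-hg_1=\frac{d-1}{d}\,f_1^2-ff_{11}\ge0 .
\]
Also $g_y\equiv0$ and $h_y>0$ on $\Cc_g$. This proves (Q1), as well as (Q2)
for the variable $y$. If $g_j\equiv0$, then $h_j=f_j$, which is zero or
positive on $\Cc_g$ by Lemma~\ref{lem:line}(c). If $g_1\equiv0$, then
$h_1=\frac{d-1}{d}\,g$, which is also zero or positive on $\Cc_g$. So (Q2)
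holds, and $h\in\Gc$ by Lemma~\ref{lem:quotient}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(3). Combine Lemma~\ref{lem:affine} and
Corollary~\ref{cor:pullback}.

(3)$\Rightarrow$(2). Let $\kappa$ be admissible and $d=\kappa_1$. If $d=0$,
then $x_1$ does not occur in $f$ and we discard it. Otherwise, note that $P_d$
is linear over the polynomials in the other variables, and that
\[
P_d\bigl[(x_1+u)^d\bigr]=(y+u)(x_1+u)^{d-1}\qquad(u\in\R).
\]
In particular, $P_df$ has degree at most $d-1$ in $x_1$. We may therefore
apply $P_d,P_{d-1},\dots,P_1$ in turn, calling the new variables
$x_{11},\dots,x_{1d}$. The composite sends $(x_1+u)^d$ to
$(x_{11}+u)\cdots(x_{1d}+u)$. Comparing coefficients of $u^{d-k}$, we see that
it sends $x_1^k$ to $\sigma_k(x_{11},\dots,x_{1d})/\binom dk$. Doing the same
for $x_2,\dots,x_n$ produces $\pol_\kappa f$. By
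Proposition~\ref{prop:polar}, this multi-affine polynomial lies in $\Gc$, so
its \gar{} component is nonempty.

(2)$\Rightarrow$(1). Choose an admissible $\kappa$ with positive entries. Then
$f=(\pol_\kappa f)\circ\mu$, where $\mu$ is the strictly positive map given by
$x_{ik}=x_i$.
\end{proof}

\begin{rem}
The recursion in \cite[Definition~9.1]{FM} asks only for a component $\Cc$ of
$\{f>0\}$ that contains a translate of the positive orthant and lies in the
components of the $f_j$. This defines the same class. Indeed, by induction the
latter components pass PRT. So for $\p\in\Cc$, all $f_j$ are nonnegative on
$\{\x\ge\p\}$, and $f\ge f(\p)>0$ there. Hence $\Cc$ passes PRT.
\end{rem}

\end{document}
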